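\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\renewcommand{\Vec}{\operatorname{Vec}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\TY}{\mathcal{TY}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Non group-theoretical Hopf algebras by counting]
{Non group-theoretical semisimple Hopf algebras
by counting invertible objects}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For each odd prime $p$, D.~Nikshych constructed a semisimple Hopf algebra of
dimension $4p^2$ whose representation category is not group-theoretical.
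We give a short proof of this theorem. We show, by elementary group theory, that
a group-theoretical fusion category of dimension $4p^2$ with simple objects of
dimensions $2$ and $p$ cannot have exactly $2p$ invertible objects. Thus the
algebra structure of Nikshych's Hopf algebras already prevents them from being
group-theoretical.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conventions}
The ground field $k$ is algebraically closed and has characteristic zero, and
$p$ is an odd prime. Cocycles take values in $k^\times$. For a finite group $F$
we put $\widehat{F}=\Hom(F,k^\times)$, so that $|\widehat{F}|$ is the index of
the commutator subgroup $[F,F]$. The dimension of an object or of a fusion
category is its Frobenius-Perron dimension. Objects are counted up to isomorphism.

\subsection{Main result}
P.~Etingof, D.~Nikshych, and V.~Ostrik asked whether every semisimple Hopf algebra
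has a group-theoretical representation category \cite[Question 8.45]{ENO}.
The main result of \cite{Ni} is that the answer is negative:
\emph{for every odd prime $p$, a certain $\Z/2\Z$-equivariantization of a
Tambara-Yamagami category $\C_p$ is not group-theoretical, and is the
representation category of a semisimple Hopf algebra $H_p$ of dimension $4p^2$.}
The dimension $36$ of $H_3$ is the least possible for such an example \cite{Nt}.
A presentation of $H_p$ is given in \cite{CM}, and the fiber functors on
$\Rep(H_p)$ are classified in \cite{GGM}.

The proof in \cite{Ni} passes to a Morita equivalent crossed product category
and shows that an equivariantization is group-theoretical exactly when there is
an invariant pointed module category. It then classifies the pointed
$\C_p$-module categories and computes the action of $\Z/2\Z$ on them. This
criterion was extended to graded categories in \cite{Ga, MM}. A second proof,
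which also yields further examples, is due to S.~Gelaki, D.~Naidu, and
D.~Nikshych \cite{GNN}. It describes the center of a graded category and applies
the characterization of group-theoretical categories by Lagrangian subcategories
of the center \cite{DGNO}.

Our proof needs no such criterion, no computation of a center, and no list of
$\C_p$-module categories. The category $\Rep(H_p)$ has $2p$ invertible objects
and has simple objects of dimensions $2$ and $p$. In a group-theoretical category
the corresponding numbers are read off from a group $G$ and a subgroup $F$, and
we check that no group of order $4p^2$ produces them
(Theorem~\ref{obstruction}). This gives more than the original statement:
\emph{no} semisimple Hopf algebra that is isomorphic to $H_p$ as an algebra is
group-theoretical.

The construction of $H_p$ is Nikshych's, and its algebra structure is recorded
in \cite[Proposition 5.2]{Ni}; we derive both below. Our contribution is
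Theorem~\ref{obstruction}, of which we know no earlier statement. The general
idea of testing a pair $(G,F)$ against the dimensions of simple objects is not
new. Compare \cite[Remark 8.48]{ENO} in dimension $2p^2$, and the use of double
cosets and Schur multipliers in \cite[Section 6]{ABDP}. Our argument is
particular to dimension $4p^2$. The general criterion of \cite{Ni} and the
description there of $H_p$ as an extension are neither used nor reproved.

\subsection{Organization of the paper}
Section~\ref{prelim} states the results we quote. The two substantial ones,
Ostrik's list of the simple objects of a group-theoretical category and Tambara's
fiber functor, are also inputs of \cite{Ni}. Section~\ref{sect: obstruction}
proves the numerical obstruction, and Section~\ref{sect: construction} applies
it to $H_p$.

\section{Preliminaries}
\label{prelim}

\subsection{Fusion categories and Hopf algebras}
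\label{fusion}
We refer to \cite{EGNO} for the basic theory. The function $\FPdim$ is the only
character of the Grothendieck ring that is positive on simple objects, and so
tensor functors preserve it. An object is invertible if and only if its dimension
is $1$. If a fusion category $\C$ has a fiber functor, that is, a tensor functor
$\C\to\Vec$, then $\C\cong\Rep(H)$ for a finite-dimensional semisimple Hopf
algebra $H$, and $\FPdim$ becomes the dimension of $H$-modules over $k$
\cite{U}, \cite[Theorem 5.3.12]{EGNO}.

\subsection{Group-theoretical fusion categories}
\label{gt}
Let $F$ be a subgroup of a finite group $G$, let $\omega$ be a $3$-cocycle on
$G$, and let $\psi$ be a $2$-cochain on $F$ with $d\psi=\omega|_F$. The twisted
group algebra $R=k^\psi F$ is an algebra in the category $\Vec_G^\omega$ of
$G$-graded vector spaces with associator $\omega$, and the $R$-bimodules form a
fusion category $\C(G,\omega,F,\psi)$. A fusion category is
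\emph{group-theoretical} if it is equivalent to one of these or, equivalently,
if it is Morita equivalent to some $\Vec_G^\omega$ \cite[Section 8.8]{ENO}.

For $g\in G$ put $F^g=F\cap gFg^{-1}$. The data $\omega,\psi$ determine a
$2$-cocycle $\psi^g$ on $F^g$, whose formula we do not need. The following is
\cite[Proposition 3.1]{O}; see also \cite[Theorems 5.1 and 5.2]{GN}.

\begin{proposition}
\label{simples}
Let $\C=\C(G,\omega,F,\psi)$. Then $\FPdim(\C)=|G|$, and the following hold.
\begin{enumerate}
\item[(i)] The simple objects of $\C$ are indexed by pairs $(g,\pi)$, where $g$
runs over representatives of the double cosets $FgF$ and $\pi$ runs over the
irreducible projective representations of $F^g$ with cocycle $\psi^g$. The object
$(g,\pi)$ has dimension $[F:F^g]\deg\pi$.
\item[(ii)] The number of invertible objects of $\C$ is $|\widehat{F}|\,|S|$, where
\[
S=\{gF\in N_G(F)/F \mid \psi^g \text{ is a coboundary}\}
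\]
is a subgroup of $N_G(F)/F$.
\end{enumerate}
\end{proposition}

Here is how the numerical assertions come from the indexing in (i). The bimodule
$(g,\pi)$ has a component of dimension $\deg\pi$ in each degree belonging to
$FgF$. Bimodules are free over $R$, so $B\mapsto\dim_k(B)/|F|$ is a positive
character and equals $\FPdim$. This gives the dimension formula, and summing
squares gives $|G|$. In particular, $(g,\pi)$ is invertible exactly when
$g\in N_G(F)$ and $\deg\pi=1$. Such a $\pi$ exists exactly when $\psi^g$ is a
coboundary, and then there are $|\widehat{F}|$ of them. Finally, $S$ is a subgroup
because the supports of invertible bimodules multiply under tensor product.

We also use two classical facts \cite[Chapter 11]{I}. The degree $d$ of an
irreducible projective representation of a finite group $K$ divides $|K|$ and
satisfies $d^2\leq|K|$. Every $2$-cocycle on a cyclic group is a coboundary.

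\subsection{Equivariantization by an involution}
\label{equiv}
Let $T$ be a tensor autoequivalence of a fusion category $\C$ such that $T^2=\id$
as a tensor functor. This is an action of $\Z/2\Z$ on $\C$. The pairs $(X,u)$,
where $u:T(X)\to X$ satisfies $u\circ T(u)=\id_X$, form a fusion category
$\C^{\Z/2\Z}$, and $(X,u)\mapsto X$ is a tensor functor
\cite[Section 4.15]{EGNO}. Assume that $T$ permutes a chosen set of
representatives of the simple objects of $\C$.

\begin{lemma}
\label{orbits}
The simple objects of $\C^{\Z/2\Z}$ are as follows: two with underlying object
$x$ for each simple $x$ fixed by $T$, and one with underlying object
$x\oplus T(x)$ for each orbit $\{x,T(x)\}$ of size two.
\end{lemma}

\begin{proof}
Every pair $(X,u)$ is a direct sum of pairs supported on single orbits. If
$T(x)=x$ and $X=V\ot x$ with $V$ a vector space, then $u$ is an involution of
$V$. The simple pairs are therefore $(x,\pm\id)$. If $T(x)\neq x$ and
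$X=(V\ot x)\oplus(W\ot T(x))$, then $u$ amounts to an isomorphism $V\cong W$.
There is one simple pair, with $\dim V=1$.
\end{proof}

\subsection{Tambara-Yamagami categories}
\label{TY}
Let $\chi$ be a non-degenerate symmetric bicharacter of a finite Abelian group
$A$, and let $\tau\in k$ satisfy $\tau^2|A|=1$. The fusion category
$\TY(A,\chi,\tau)$ of \cite{TY} has an invertible object $a$ for each $a\in A$
and one further simple object $m$, of dimension $\sqrt{|A|}$. Its fusion rules are
\[
a\ot b=a+b,\qquad a\ot m=m\ot a=m,\qquad m\ot m=\bigoplus_{a\in A}a.
\]
With respect to these decompositions, the associators of triples of simple objects
are identities, except for the matrices
\[
\alpha_{a,m,b}=\chi(a,b),\qquad
\alpha_{m,a,m}=\operatorname{diag}\bigl(\chi(a,b)\bigr)_{b\in A},\qquad
\alpha_{m,m,m}=\bigl(\tau\chi(a,b)^{-1}\bigr)_{a,b\in A}.
\]
Let $t$ be an automorphism of $A$ that preserves $\chi$ and has $t^2=\id$. The
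relabeling $a\mapsto t(a)$, $m\mapsto m$ changes neither the fusion rules nor
these matrix entries. It is thus a tensor autoequivalence $T$ with $T^2=\id$.

\begin{proposition}[{Tambara \cite[Propositions 4.1 and 4.2]{T}}]
\label{Tambara}
Suppose that $|A|$ is odd, that $\tau^{-1}$ is a positive integer, and that
$A=L\times L'$ with $\chi$ trivial on $L\times L$ and on $L'\times L'$. Then
$\TY(A,\chi,\tau)$ has a fiber functor.
\end{proposition}

\section{A numerical obstruction to being group-theoretical}
\label{sect: obstruction}

\begin{theorem}
\label{obstruction}
Let $\C$ be a fusion category of dimension $4p^2$ with exactly $2p$ invertible
objects, a simple object of dimension $2$, and a simple object of dimension $p$.
Then $\C$ is not group-theoretical.
\end{theorem}

\begin{proof}
Suppose that $\C\cong\C(G,\omega,F,\psi)$. By Proposition~\ref{simples} we have
$|G|=4p^2$,
\begin{equation}
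\label{count}
|\widehat{F}|\,|S|=2p,
\end{equation}
and $[F:F^g]\deg\pi=p$ for some pair $(g,\pi)$, which we fix. The same
proposition shows that the dimension of every simple object divides $|F|$. So
$2p$ divides $|F|$, and there are three cases.

\smallskip
\emph{Case 1: $4$ divides $|F|$.}
Then $|S|$ is odd, since it divides $[G:F]$. By \eqref{count}, $|\widehat{F}|$ is
even, so $F$ has a subgroup $F_0$ of index $2$. A Sylow $p$-subgroup $Q$ of $F_0$
has index $2$ in $F_0$. Hence it is the only one, and it is normal in $F$. The
group $F/Q$ has order $4$ and is Abelian. Thus $4$ divides $|\widehat{F}|$,
contrary to \eqref{count}.

\smallskip
\emph{Case 2: $|F|=2p^2$.}
Then $F$ is normal in $G$, so $F^g=F$ and $\deg\pi=p$. Write
$F=Q\rtimes\langle s\rangle$ with $Q$ Abelian of order $p^2$ and $s$ an
involution. As $|Q|$ is odd, $Q=Q_+\times Q_-$, where $s$ centralizes $Q_+$ and
inverts $Q_-$. Then $[F,F]=Q_-$ and $|\widehat{F}|=2|Q_+|$. Since $|S|\leq 2$,
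equation \eqref{count} forces $|Q_+|=|Q_-|=p$. Let $z$ generate $Q_+$ and let
$y$ generate $Q_-$.

The element $z$ is central in $F$, so
\[
\pi(z)\pi(x)\pi(z)^{-1}=\lambda(x)\pi(x),\qquad x\in F,
\]
for some $\lambda\in\widehat{F}$. We have $\lambda(y)=1$ because $y\in[F,F]$.
Therefore $\pi(y)$ and $\pi(z)$ commute and have a common eigenvector $v$. Since
$F=Q\cup sQ$, the vectors $v$ and $\pi(s)v$ span a subrepresentation of $\pi$.
Hence $\deg\pi\leq 2$, a contradiction.

\smallskip
\emph{Case 3: $|F|=2p$.}
Now $(\deg\pi)^2\leq 2p<p^2$, so $[F:F^g]=p$ and $F^g=\langle s\rangle$ has order
$2$. Let $Q$ be the subgroup of order $p$ in $F$, and put $Q'=gQg^{-1}$. Then
\[
F=Q\rtimes\langle s\rangle,\qquad gFg^{-1}=Q'\rtimes\langle s\rangle,
\qquad Q\neq Q'.
\]
The normalizer $N=N_G(Q)$ contains $F$. It also contains a Sylow $p$-subgroup of
$G$, since groups of order $p^2$ are Abelian. It does not contain $g$. Thus $N$
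has index $2$, so $N=gNg^{-1}=N_G(Q')$. Both $Q$ and $Q'$ are therefore normal
in $N$, and
\[
N=(Q\times Q')\rtimes\langle s\rangle,\qquad N_G(F)\subseteq N.
\]
The groups $F$ and $gFg^{-1}$ are isomorphic, so $s$ either centralizes both $Q$
and $Q'$ or inverts both.

If $s$ centralizes both, then $N$ is Abelian and $F$ is cyclic. So $S=N/F$ and
$|\widehat{F}|\,|S|=2p^2$. If $s$ inverts both, then $|\widehat{F}|=2$, and
$xsx^{-1}=x^2s\notin F$ for every non-identity $x\in Q'$. Since $N=Q'F$, this
gives $N_G(F)=F$ and $|\widehat{F}|\,|S|=2$. Either conclusion contradicts
\eqref{count}.
\end{proof}

\begin{corollary}
\label{algebra}
If a semisimple Hopf algebra $H$ is isomorphic as an algebra to
\begin{equation}
\label{type}
k^{\oplus 2p}\oplus M_2(k)^{\oplus p(p-1)/2}\oplus M_p(k)^{\oplus 2},
\end{equation}
then $\Rep(H)$ is not group-theoretical.
\end{corollary}

\begin{proof}
The algebra \eqref{type} has dimension $2p+2p(p-1)+2p^2=4p^2$, so
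Theorem~\ref{obstruction} applies to $\Rep(H)$.
\end{proof}

\section{Non group-theoretical semisimple Hopf algebras of dimension $4p^2$}
\label{sect: construction}

We take the data of \cite[Section 4]{Ni}. Let $A=\Z/p\Z\times\Z/p\Z$, let
$\xi\in k$ be a primitive $p$-th root of unity, and put
\[
\chi\bigl((x_1,x_2),(y_1,y_2)\bigr)=\xi^{x_1y_2+x_2y_1},\qquad
\C_p=\TY(A,\chi,\tfrac1p).
\]
The involution $t(x_1,x_2)=(x_2,x_1)$ preserves $\chi$. By Section~\ref{TY} it
defines an action of $\Z/2\Z$ on $\C_p$.

\begin{theorem}[{Nikshych \cite[Corollary 4.6]{Ni}}]
\label{main}
For every odd prime $p$, the fusion category $\C_p^{\Z/2\Z}$ is equivalent to
$\Rep(H_p)$ for a semisimple Hopf algebra $H_p$ of dimension $4p^2$, and it is
not group-theoretical.
\end{theorem}

\begin{proof}
The bicharacter $\chi$ is trivial on each of the two factors of $A$, so $\C_p$
has a fiber functor by Proposition~\ref{Tambara}. Its composite with the
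forgetful functor $\C_p^{\Z/2\Z}\to\C_p$ is again a fiber functor. By
Section~\ref{fusion}, $\C_p^{\Z/2\Z}\cong\Rep(H_p)$ for a semisimple Hopf algebra
$H_p$.

The involution fixes $p$ of the invertible objects of $\C_p$, exchanges the other
$p^2-p$ in pairs, and fixes the object $m$ of dimension $p$. By
Lemma~\ref{orbits}, the simple $H_p$-modules consist of $2p$ modules of dimension
$1$, $p(p-1)/2$ of dimension $2$, and two of dimension $p$. So $H_p$ is the algebra
\eqref{type}, of dimension $4p^2$, and Corollary~\ref{algebra} finishes the proof.
\end{proof}

\begin{remark}
The number of invertible objects is essential in Theorem~\ref{obstruction}.
Replacing $t$ by $-\id$ gives an equivariantization of dimension $4p^2$ that
still has simple objects of dimensions $2$ and $p$, but has only two invertible
objects. Since $-\id$ preserves each factor of $A$, that category is
group-theoretical by \cite[Corollary 3.6 and Lemma 4.2]{Ni}.
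\end{remark}

\end{document}
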